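\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Diffmu}{\mathcal{D}_{\mu}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\diag}{diag}

\title{Prescribing conjugate points on the area-preserving diffeomorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

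\begin{document}

\maketitle

\begin{abstract}
We determine which orders the conjugate points of a 2D ideal fluid can have. On every compact oriented surface, any finite list of times and orders is the initial list of conjugate times and orders of some smooth Euler flow. In particular the first conjugate point can have any finite order. The flow can be chosen with arbitrarily small energy and vorticity. The same construction shows that the least action principle fails in the Yudovich class: for generic continuous vorticity, the flow does not minimize the action on any time interval, however short. The proofs use localized test fields that travel around a loop, as in Preston's criterion for steady flows, together with a theorem that prescribes the strain along a particle trajectory.
\end{abstract}

\tableofcontents

\section{Introduction}\label{introsection}

Let $M$ be a compact connected oriented surface, with or without boundary, carrying a Riemannian metric $g$ with area form $\mu$. The velocity $U$ of an ideal fluid in $M$ is tangent to $\partial M$ and, together with its flow $\eta$, satisfies
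\begin{equation}\label{euler}
\partial_tU+\nabla_UU=-\nabla \mathsf{p},\qquad \diver U=0,\qquad \partial_t\eta_t=U(t)\circ\eta_t,\qquad \eta_0=\id .
\end{equation}
Arnold~\cite{arnold} observed that $\eta$ is a geodesic of the kinetic energy metric on the group $\Diffmu(M)$ of area-preserving diffeomorphisms. A time $T>0$ is \emph{conjugate} if some nonzero Jacobi field vanishes at $0$ and at $T$. The dimension of the space of these fields is the \emph{order} of $T$. We ask which times and orders can occur, and how soon a geodesic can stop minimizing.

The first conjugate points were found by Misio{\l}ek, on the sphere~\cite{mis93} and on the flat torus~\cite{mis96}. Many more examples are now known; see \cite{DMSY,preston,LBP}. The exponential map of a surface is Fredholm~\cite{EMP,BMP}, so conjugate times are isolated and have finite order. Beyond this little is known about orders, and determining them is among the open problems collected by Khesin, Misio{\l}ek and Shnirelman~\cite{KMS}. They can be computed for the rigid rotation of the round sphere, where the first conjugate point has order two~\cite{preston}. The usual existence proofs exhibit one field on which the index form is negative, and this gives neither the time nor the order.

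As for minimization, Brenier~\cite{brenier} proved that an Euler flow in a convex domain minimizes the action on $[0,T]$ if its pressure satisfies $T^2\nabla^2\mathsf{p}<\pi^2$. Recently Drivas, Heslin and Misio{\l}ek~\cite{DHM} proved that on the flat torus, geodesics whose initial velocity is small in $H^s$, $s>2$, minimize among all curves with the same endpoints. Neither result reaches the class in which the 2D equations are naturally well posed, namely Yudovich's class of bounded vorticity~\cite{yudovich}. The need for a geometric theory in that class was pointed out in \cite{DMSY}.

Our test fields resemble those in Preston's criterion for steady flows~\cite{preston}. He replaces Misio{\l}ek's standing test fields by drifting ones, with stream function $\xi(r)\cos(\theta-\alpha t)$. Such a function runs around a loop in the plane spanned by $\xi\cos\theta$ and $\xi\sin\theta$, and the vorticity term of the index form measures the area swept out. He then obtains local criteria by shrinking the support of $\xi$. We also use a loop and localization, but instead of tuning the loop to a given flow, we build a flow to fit the loop.

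Our loop is a rectangle. Along two of its sides the stream function oscillates in $x$, and along the other two it oscillates in $y$. We arrange for the fluid near one particle to be stretched alternately in the $x$ and $y$ directions, so that each side costs little energy at the moment it is traversed. A weak vorticity $w(x,y)$ placed near this particle then enters the index form as an \emph{integral kernel}, coupling functions of $x$ to functions of $y$. Conjugate times correspond to the singular values of this kernel, which we are free to choose.

To state the results, let $\Y$ be the Banach space of divergence-free fields that are tangent to $\partial M$ and have continuous vorticity, with the norm
$$ \|U\|_{\Y}=\|U\|_{L^2}+\|\curl U\|_{L^\infty}. $$

\begin{theorem}\label{mainthm}
Let $0<t_1<\dots<t_n$ be real numbers, let $N_1,\dots,N_n$ be positive integers, and let $\delta>0$. There is a smooth $U_0$ with $\|U_0\|_{\Y}<\delta$ such that the conjugate times in $(0,t_n]$ of the geodesic with initial velocity $U_0$ are exactly $t_1,\dots,t_n$, and $t_j$ has order exactly $N_j$.
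\end{theorem}

Thus on a bounded time interval, the restrictions imposed by the Fredholm property are the only ones. The metric on $M$ is arbitrary and is not modified in the construction.

\begin{corollary}\label{maincor}
Every positive integer is the order of the first conjugate point along some smooth geodesic in $\Diffmu(M)$. No bound on the energy and on the supremum of the vorticity gives a positive lower bound for the first conjugate time. If $M$ is closed and $s>2$, the exponential map is not injective on $\{U_0\in H^s:\|U_0\|_\Y<\delta\}$ for any $\delta>0$.
\end{corollary}

Each $U_0\in\Y$ generates a unique global Yudovich solution, whose flow consists of area-preserving homeomorphisms. Its action on a time interval is $\frac12\int\|\partial_t\eta\|_{L^2}^2\,dt$.

\begin{theorem}\label{yudovichthm}
There is a residual set of $U_0\in\Y$ whose flows $\eta$ have the following property. For all $0\le T_1<T_2$ there are smooth paths $\Phi_t$ in $\Diffmu(M)$, equal to the identity for $t$ near $T_1$ and $T_2$ and arbitrarily close to the identity in $C^\infty([T_1,T_2]\times M)$, such that $\Phi_t\circ\eta_t$ has strictly smaller action than $\eta_t$ on $[T_1,T_2]$.
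\end{theorem}

The competitors here are ordinary flows, so no generalized flows are needed to lower the action. The theorem is sharp in the H\"older scale: in a convex domain, H\"older continuous vorticity gives a bounded pressure Hessian, and Brenier's criterion then applies on short intervals.

Several ideas in the proofs have earlier sources. Le Brigant, Lichtenfelz and Preston~\cite{LLP} used loops of test fields in Lagrangian variables on Lie groups with bounded adjoint action; we exploit the opposite situation. Producing a large deformation from small vorticity spread over many scales is the mechanism of Bourgain and Li~\cite{BL}. Our addition is that the deformation can be made to follow a prescribed path. Obtaining exact multiplicities from an approximate finite-dimensional model follows Colin de Verdi\`ere's strategy for Laplace spectra~\cite{CdV}. Our flows come from a multiscale construction, and we make no claim about which orders occur along steady flows.

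The three-dimensional picture is different. There the first conjugate point is either of infinite order or not monoconjugate at all~\cite{hardest}.

The paper is arranged as follows. Section~\ref{backgroundsection} recalls the index form. Section~\ref{vortexsection} describes the effect of inserting a small vortex into a given flow. In Section~\ref{strainsection} we insert many such vortices to prescribe the strain along a trajectory. In Section~\ref{indexsection} we insert one more and compute the resulting index form. The main results are deduced in Sections~\ref{proofsection} and~\ref{yudovichsection}.

\section{Background}\label{backgroundsection}

Let $\V$ be the $L^2$ closure of the smooth divergence-free fields tangent to $\partial M$, and let $P$ be the orthogonal projection onto $\V$. We use the standard theory of the 2D Euler equation~\cite{yudovich,MB,taylor}. Smooth data give global smooth solutions, which depend smoothly on the data in Lagrangian variables~\cite{EM}. The vorticity $\omega=\curl U$ satisfies $\omega(t)\circ\eta_t=\omega_0$. If $U$ is a solution, so is $\lambda U(\lambda t)$. If $U$ is smooth and $\widetilde U$ is a Yudovich solution, then
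\begin{equation}\label{relativeenergy}
\|\widetilde U(t)-U(t)\|_{L^2}\le e^{|t-t'|\sup|\nabla U|}\,\|\widetilde U(t')-U(t')\|_{L^2}.
\end{equation}

Let $U$ be a smooth solution. Put $g_t=\eta_t^*g$ and $\|Z\|_t^2=\int_Mg_t(Z,Z)\,d\mu$, and define the Hilbert space
$$ \Hil_T=\Big\{Z\in L^2([0,T];\V):\int_0^TZ\,dt=0\Big\},\qquad \|Z\|^2=\int_0^T\|Z(t)\|_t^2\,dt. $$
For $Z\in\Hil_T$ put $V(t)=\int_0^tZ$. Then $Y=\eta_*V$ is a variation field vanishing at both ends, and $\partial_tY+[U,Y]=\eta_*Z$. By \cite[Lemma 7]{preston}, the second variation of the action is
$$ \int_0^T\!\!\int_M \big(|\eta_*Z|^2+dU^\flat(Y,\eta_*Z)\big)\,d\mu\,dt. $$
Pulling back by $\eta_t$, as in \cite[Lemma 3.1]{LLP}, this becomes the index form
\begin{equation}\label{indexform}
I_T(Z)=\|Z\|^2+\int_0^T\!\!\int_M\omega_0\,\mu\big(V(t),Z(t)\big)\,d\mu\,dt .
\end{equation}
An area-preserving linear map of the plane has the same norm as its inverse. Hence for $T\le1$,
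\begin{equation}\label{crudebound}
\big|I_T(Z)-\|Z\|^2\big|\le\|\omega_0\|_{L^\infty}\,\sup|D\eta|^2\,\|Z\|^2 .
\end{equation}

We write $\ind$ and $\nul$ for the index and nullity of a quadratic form. The next lemma is part of the Morse index theory of \cite{MP}. We include a proof in the form we need.

\begin{lemma}\label{morselemma}
The order of $T$ is $\nul I_T$. If $T<T'$, then $\ind I_{T'}\ge\ind I_T+\nul I_T$.
\end{lemma}

\begin{proof}
Define operators on $\V$ by $\langle\mathcal G_tX,X'\rangle=\int g_t(X,X')\,d\mu$ and $\langle KX,X'\rangle=\int\omega_0\,\mu(X,X')\,d\mu$. The first is positive definite. The second is antisymmetric, and it is compact because $\curl KX=X(\omega_0)\in L^2$. So $I_T$ is represented by the identity plus a compact operator, and its polarization is $\int_0^T\langle\mathcal G_tV'+KV,\widetilde Z\rangle\,dt$.

Thus $Z$ is a null vector exactly when $\mathcal G_tV'+KV$ is constant in time. This is the linearization of Kelvin's circulation theorem, that is, the Jacobi equation. Its solution operator $\Psi\colon V'(0)\mapsto V(T)$, with $V(0)=0$, is $\int_0^T\mathcal G_t^{-1}dt$ plus a compact operator. So $\Psi$ is Fredholm of index zero on $\V$.

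On $H^s$ fields, $s>2$, the operator $\Psi$ is the differential of the exponential map up to an isomorphism, and it is again Fredholm of index zero (\cite{EMP} for closed surfaces, \cite{BMP} with boundary). Passing from $H^s$ to $\V$ cannot shrink the kernel, and by density it cannot enlarge the cokernel. Hence the two kernels coincide, which proves the first claim.

Extension by zero embeds $\Hil_T$ in $\Hil_{T'}$ and preserves the index form. So $I_{T'}\le0$ on a subspace $S\subset\Hil_T$ of dimension $\ind I_T+\nul I_T$. A Jacobi field that vanishes on $[T,T']$ is zero, so $S$ contains no nonzero null vector of $I_{T'}$. Therefore $S$ projects injectively into the negative spectral subspace of $I_{T'}$.
\end{proof}

\section{Inserting a small vortex}\label{vortexsection}

Let $U$ be a smooth solution on $[0,1]$ and let $p$ be an interior point. Choose coordinates $z=x+iy$ centered at $p$, with $\mu=dx\wedge dy$, whose frame is orthonormal at $p$. Carry this frame along the trajectory $\eta_t(p)$, rotating it with angular velocity $\omega_0(p)/2$ relative to parallel transport. Let $A(t)\in SL(2,\R)$ be the matrix of $D\eta_t(p)$ in these frames. Then $G(t)=A(t)^TA(t)$ is the matrix of $g_t$ at $p$.

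The rotation of the frame cancels the antisymmetric part of $\nabla U$. The symmetric part acts by $z\mapsto\sigma(t)\bar z$, so that
\begin{equation}\label{Aequation}
A'(t)z=\sigma(t)\,\overline{A(t)z},\qquad A(0)=\Id .
\end{equation}
We call $\sigma\in C([0,1],\C)$ the \emph{strain} at $p$.

Let $w\in C_c^\infty(\R^2)$ have integral zero, and write $w\,dx\wedge dy=d\vartheta$ with $\vartheta$ compactly supported. Let $\vartheta_\eps$ be $\eps^2$ times the pullback of $\vartheta$ by $z\mapsto z/\eps$. Let $U^\eps$ be the solution with initial velocity $U_0^\eps=U_0+P(\vartheta_\eps^\sharp)$, and let $\eta^\eps$ be its flow. Then
\begin{equation}\label{inserted}
\omega_0^\eps=\omega_0+w(z/\eps),\qquad \|U_0^\eps-U_0\|_{L^2}=O(\eps^2).
\end{equation}

Near $p$, the motion of $U^\eps$ relative to $U$ is modeled by the planar problem
\begin{equation}\label{model}
\partial_t\zeta_t=v(t)\circ\zeta_t,\qquad \zeta_0=\id,\qquad v(t)=\nabla^\perp\Delta_{G(t)}^{-1}(w\circ\zeta_t^{-1}).
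\end{equation}
Here $\nabla^\perp=(-\partial_y,\partial_x)$ and $\Delta_G=\diver(G^{-1}\nabla)$. The field $\hat v(t,z)=A(t)v(t,A(t)^{-1}z)$ is the ordinary Biot--Savart field of $w\circ\zeta_t^{-1}\circ A(t)^{-1}$. So \eqref{model} is the planar Euler equation with a linear velocity field added. The usual proofs of global existence, smoothness in space, and uniqueness~\cite[Chapters 4 and 8]{MB} apply to it.

\begin{lemma}\label{gluinglemma}
The following hold as $\eps\to0$, uniformly for $w$ in a bounded subset of a finite-dimensional space on which $\vartheta$ is chosen linearly. All suprema are over space and $t\in[0,1]$.
\begin{enumerate}
\item[(a)] $\limsup\,\sup|D\eta^\eps|\le\max\big(\sup|D\eta|,\ \sup|A\,D\zeta|\big)$.
\item[(b)] If $\sup|G^{1/2}(D\zeta-\Id)G^{-1/2}|\le\rho<\frac12$, then for small $\eps$,
$$(1-2\rho)^2g_t\le(\eta_t^\eps)^*g\le(1+2\rho)^2g_t\quad\text{on }M.$$
\item[(c)] If $w$ is even and vanishes near $0$, the strain of $U^\eps$ at $p$ converges uniformly to $\sigma(t)+\partial_{\bar z}\hat v(t,0)$.
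\end{enumerate}
\end{lemma}

\begin{proof}
Let $W=U^\eps-U$ and $q=\curl W$. We apply the local $L^p$, logarithmic~\cite{BKM} and Schauder estimates for the div-curl system on balls and boundary half-balls of radius $\eps$. They give
\begin{align}
\|W\|_\infty&\le C\big(\eps^{-1}\|W\|_{L^2}+\eps\|q\|_\infty\big),\label{supestimate}\\
\|\nabla W\|_\infty&\le C\big(\eps^{-1}\|W\|_\infty+(1+\|q\|_\infty)\log(e+\eps\|\nabla q\|_\infty)\big),\label{logestimate}\\
\eps^{1/2}[\nabla W]_{C^{1/2}}&\le C\big(\eps^{-1}\|W\|_\infty+\|q\|_\infty+\eps\|\nabla q\|_\infty\big).\label{schauder}
\end{align}
In this proof $C$ may depend on $U$ but not on $\eps$.

Vorticity is transported, so $\|q\|_\infty\le C$. By \eqref{relativeenergy} and \eqref{inserted} we have $\|W\|_{L^2}\le C\eps^2$, and hence $\|W\|_\infty\le C\eps$. If $X(t)=\sup_M|D\eta_t^\eps|$, then $\eps\|\nabla q\|_\infty\le CX$, and \eqref{logestimate} gives $X'\le CX\log(e+X)$. So $X$ is bounded independently of $\eps$, and so are the right sides of \eqref{logestimate} and \eqref{schauder}.

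The map $\zeta_t^\eps=\eta_t^{-1}\circ\eta_t^\eps$ is the flow of $v^\eps=\eta_t^*W$, so it moves points by $O(\eps)$. The curl of $v^\eps$ in the metric $g_t$ is
\begin{equation}\label{relativecurl}
\omega_0^\eps\circ(\zeta_t^\eps)^{-1}-\omega_0=w(\,\cdot/\eps)\circ(\zeta_t^\eps)^{-1}+O(\eps).
\end{equation}
Magnify by $1/\eps$ around any points $p_\eps\in M$. The magnified fields $\eps^{-1}v^\eps(t,p_\eps+\eps z)$ are bounded in $L^2$ and in $C^{1,1/2}_{\rm loc}$, and the metrics converge to constant ones along a subsequence.

First take $p_\eps=p$. The magnified maps $\zeta^\eps$ and their inverses are uniformly Lipschitz in $(t,z)$, so along a subsequence they converge locally uniformly to some $\zeta$. If $t_\eps\to t$, any $C^1_{\rm loc}$ limit of the magnified $v^\eps(t_\eps)$ is a divergence-free $L^2$ field. By \eqref{relativecurl} its curl in the metric $G(t)$ is $w\circ\zeta_t^{-1}$, so it is the field $v(t)$ in \eqref{model}. Hence $\zeta$ solves \eqref{model}. By uniqueness, the magnified $v^\eps$, and therefore the magnified $\zeta^\eps$, converge in $C^1_{\rm loc}$, uniformly in $t$.

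Next suppose $\dist(p_\eps,p)/\eps\to\infty$. Any limit is now an $L^2$ field with zero divergence and curl on a plane, or on a half-plane and tangent to its edge. It therefore vanishes. So $\nabla v^\eps\to0$ along the trajectory of $p_\eps$, uniformly in $t$, and $D\zeta_t^\eps(p_\eps)\to\Id$.

Every sequence $p_\eps$ has a subsequence that either stays within $O(\eps)$ of $p$ or falls under the second case. Since $\eta^\eps=\eta\circ\zeta^\eps$, this proves (a) and (b).

In (c), evenness gives $\zeta_t(0)=0$. The trajectories $\eta^\eps_t(p)$ and $\eta_t(p)$ are $O(\eps)$-close in $C^1$ and carry the same vorticity, so their frames converge. Along them $\nabla W$ converges to $D\hat v(t,0)$, which gives (c).

The whole argument allows $w$ to vary with $\eps$ along a convergent sequence. This gives the uniformity.
\end{proof}

\section{Prescribing the strain along a trajectory}\label{strainsection}

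Given any $\sigma\in C([0,1],\C)$, solve \eqref{Aequation} and write $A(t)z=a(t)z+b(t)\bar z$. Then $a'=\sigma\bar b$, $b'=\sigma\bar a$ and $|a|^2-|b|^2=1$. The ratio $\nu=b/a$ lies in the unit disc and satisfies
\begin{equation}\label{beltrami}
\nu'=\frac{\sigma}{a^2},\qquad \frac{a'}{a}=\frac{\bar\nu\nu'}{1-|\nu|^2},\qquad |Az|^2=\frac{|z+\nu\bar z|^2}{1-|\nu|^2},\qquad |A|^2=\frac{1+|\nu|}{1-|\nu|}.
\end{equation}
The first two formulas recover $\sigma$ from $\nu$. So $\sigma\mapsto\nu$ is a homeomorphism onto the $C^1$ curves in the disc that start at $0$. For $R>1$ let
$$ \mathcal O_R=\{\sigma:\ \operatorname{Im}\nu'>0\text{ and }|A|<R\text{ on }[0,1]\}. $$
This set is open. It is also connected, because the corresponding set of curves $\nu$ is convex.

\begin{proposition}\label{controlprop}
Let $U$ be a smooth solution on $[0,1]$ with $\sup|D\eta|<R$, whose strain at $p$ lies in $\mathcal O_R$. Let $\delta>0$. Then every element of $\mathcal O_R$ is a uniform limit of strains at $p$ of smooth solutions $\widetilde U$ with $\|\widetilde U_0-U_0\|_\Y<\delta$ and $\sup|D\tilde\eta|<R$.
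\end{proposition}

\begin{proof}
Call a smooth solution $\widetilde U$ \emph{admissible} if
$$ \|\widetilde U_0-U_0\|_{L^2}<\tfrac\delta2,\qquad \|\tilde\omega_0-\omega_0\|_\infty<\tfrac\delta2,\qquad \tilde\omega_0=\omega_0\text{ near }p,\qquad \sup|D\tilde\eta|<R. $$
Let $\Sigma$ be the closure in $C([0,1],\C)$ of the set of strains at $p$ of admissible solutions. It contains the strain of $U$. We claim that
\begin{equation}\label{tangency}
\dist(\sigma+hF,\Sigma)=o(h)\quad\text{as }h\downarrow0,\qquad\text{for all }\sigma\in\Sigma\cap\mathcal O_R,\ F\in C([0,1],\C).
\end{equation}

Choose $\psi\in C_c^\infty(1,2)$ with $\int\psi(r)\,dr/r=1$. For finitely many $d_k\in\C$, let
$$ w_*(re^{i\theta})=\psi(r)\sum_{k\ge0}\operatorname{Re}\big(d_ke^{2i(k+1)\theta}\big). $$
This function is even, has integral zero, and vanishes near $0$. Expanding $(z+\nu\bar z)^{-2}$ in powers of $\nu$ gives
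$$ Q(\nu):=\frac{i}{2\pi}\int\frac{w_*(z)}{(z+\nu\bar z)^2}\,dx\,dy=\frac i2\sum_k(k+1)(-1)^kd_k\,\nu^k, $$
so $Q$ can be any polynomial. The Biot--Savart field of a function $q$ is $\frac{i}{2\pi}\int q(z')(\bar z-\bar z')^{-1}\,dx'dy'$. For $q=w_*\circ A^{-1}$, its $\bar z$-derivative at the origin is therefore
$$ F_Q(\sigma):=\overline{a^{-2}Q(\nu)} . $$

Now solve \eqref{model} with $w=hw_*$, for any path with $|A|<R$. As long as $|D\zeta|\le2$, the function $w\circ\zeta^{-1}$ is $O(h)$ in $C^1$ and has bounded support, so $v=O(h)$ in $C^1$. For small $h$ it follows that $\zeta-\id=O(h)$ in $C^1$ on all of $[0,1]$. Then $w\circ\zeta^{-1}-w$ is $O(h^2)$ and is supported in a fixed annulus, so
\begin{equation}\label{onestep}
\partial_{\bar z}\hat v(t,0)=hF_Q(\sigma)(t)+O(h^2).
\end{equation}
The constants depend only on $R$ and $w_*$.

Let $\sigma\in\Sigma\cap\mathcal O_R$, and take admissible solutions whose strains $\sigma_k$ converge to $\sigma$. Fix $h$ small and insert $hw_*$ into the $k$th solution at a sufficiently small scale $\eps_k$. The new vorticity is supported where $\tilde\omega_0$ still agreed with $\omega_0$, and it vanishes near $p$. For large $k$ we also have $\sup|A_k|(1+O(h))<R$. So by \eqref{inserted} and Lemma~\ref{gluinglemma}(a), the new solution is admissible. By Lemma~\ref{gluinglemma}(c) and \eqref{onestep}, its strain is $\sigma+hF_Q(\sigma)+O(h^2)+o(1)$ as $k\to\infty$. This proves \eqref{tangency} for $F=F_Q(\sigma)$.

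Since $\operatorname{Im}\nu'>0$, the curve $\nu$ is a simple arc. By Mergelyan's theorem~\cite[Theorem 20.5]{rudin}, polynomials are dense in the continuous functions on such an arc. Hence the functions $F_Q(\sigma)$ are dense in $C([0,1],\C)$, and \eqref{tangency} follows for all $F$.

It remains to show that $\Sigma\cap\mathcal O_R$ is open, since it is nonempty and closed in the connected set $\mathcal O_R$. Let $\sigma\in\Sigma$, suppose the ball of radius $2r$ about $\sigma$ lies in $\mathcal O_R$, and let $\|\sigma_*-\sigma\|<r$. Apply Ekeland's variational principle~\cite{ekeland} to the distance from $\sigma_*$ on the complete metric space $\Sigma$. It gives $\sigma_1\in\Sigma$ with $\|\sigma_1-\sigma_*\|<r$ and
$$ \|\sigma_2-\sigma_*\|\ge\|\sigma_1-\sigma_*\|-\tfrac12\|\sigma_2-\sigma_1\|\qquad\text{for all }\sigma_2\in\Sigma. $$
Since $\sigma_1\in\mathcal O_R$, by \eqref{tangency} we may take $\sigma_2=\sigma_1+h(\sigma_*-\sigma_1)+o(h)$. The inequality then reads $\frac h2\|\sigma_*-\sigma_1\|\le o(h)$. So $\sigma_*=\sigma_1\in\Sigma$.
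\end{proof}

We now describe the deformation we want. Fix $0<\ell\le\frac14$, and let
$$ J_1=[0,\ell],\qquad J_2=[\ell,2\ell],\qquad J_3=[2\ell,3\ell],\qquad J_4=[3\ell,1]. $$
For $\Lambda>1$ put $G_1=G_3=\diag(\Lambda^2,\Lambda^{-2})$ and $G_2=G_4=\diag(\Lambda^{-2},\Lambda^2)$. A smooth solution is \emph{$(\Lambda,\tau)$-alternating at $p$} if $\sup|D\eta|<2\Lambda$ and there is a set $E\subset[0,1]$ of measure less than $\tau$ such that
$$ (1-\tau)G_k\le G(t)\le(1+\tau)G_k\qquad\text{for }t\in J_k\setminus E. $$

\begin{corollary}\label{alternatingcor}
Let $U_0$ be smooth and not a Killing field. There are a point $p$, coordinates at $p$, and $\lambda_0>0$ with the following property. For all $0<\lambda<\lambda_0$, $\Lambda>1$ and $\tau,\delta>0$, some solution $\widetilde U$ with $\|\widetilde U_0-\lambda U_0\|_\Y<\delta$ is $(\Lambda,\tau)$-alternating at $p$.
\end{corollary}

\begin{proof}
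Choose an interior point $p$ where the symmetric part of $\nabla U_0$ is nonzero, and rotate the coordinates so that $\operatorname{Im}\sigma(0)>0$. For small $\lambda$, the solution $\lambda U(\lambda t)$ has $\sup|D\eta|<2$ on $[0,1]$, and its strain lies in $\mathcal O_2$. So Proposition~\ref{controlprop} applies to it with $R=2\Lambda$.

Let $\nu_\Lambda=(\Lambda^2-1)/(\Lambda^2+1)$. By \eqref{beltrami}, the values $\nu=\nu_\Lambda$ and $\nu=-\nu_\Lambda$ give $G=G_1$ and $G=G_2$. Choose a smooth $\nu_0\colon[0,1]\to[-\nu_\Lambda,\nu_\Lambda]$ with $\nu_0(0)=0$ that equals $(-1)^{k+1}\nu_\Lambda$ on $J_k$, outside a set of total measure less than $\tau$. For small $\kappa>0$ the curve $\nu_0(t)+i\kappa t$ defines an element of $\mathcal O_{2\Lambda}$. Any sufficiently good approximation to it from Proposition~\ref{controlprop} is alternating.
\end{proof}

\section{The index form of an alternating flow}\label{indexsection}

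We next show that one more vortex adds an arbitrary finite matrix to the index form of an alternating flow. For $4\ell\le T\le1$ define
\begin{equation}\label{sdef}
\lambda_1=\frac2\ell,\qquad \lambda_2=\frac1\ell+\frac1{T-3\ell},\qquad s(T)=\sqrt{\lambda_1\lambda_2}.
\end{equation}
Note that $s$ is strictly decreasing. Below, $\Hil_T$, its norm, and $I_T$ always refer to the alternating flow $U$. The index forms of the perturbed flows are defined on the same vector space.

\begin{proposition}\label{matrixprop}
Given $\ell$, $N$, $C_0$ and $\rho>0$, there are $\Lambda>1$ and $\tau>0$ with the following property. If $U$ is $(\Lambda,\tau)$-alternating at $p$, then there exist
\begin{itemize}
\item smooth data $U_0^c$ with $\|U_0^c-U_0\|_\Y\le\rho$, depending affinely on a symmetric $N\times N$ matrix $c$ with $|c|\le C_0$;
\item for each $T\in[4\ell,1]$, a bounded linear map $\Pi=(\alpha,\beta)\colon\Hil_T\to\R^N\times\R^N$, independent of $c$, with $\Pi\Pi^*=\Id$,
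\end{itemize}
such that the following hold.
\begin{enumerate}
\item[(a)] The index form $I_T^c$ of the flow with data $U_0^c$ satisfies
$$ \Big|I_T^c(Z)-I_T(Z)+\frac2{s(T)}\langle\alpha Z,c\,\beta Z\rangle\Big|\le\rho\|Z\|^2. $$
\item[(b)] For each unit vector $\xi\in\R^{2N}$ there is $Z\in\Hil_T$ with $|\Pi Z-\xi|\le\rho$, $\|Z\|\le2$ and $I_T(Z)\le1+\rho$.
\end{enumerate}
\end{proposition}

\begin{proof}
We set $\Lambda^2=mL$. We will choose $m$ large, then $L$ large, then $\tau$ small, and finally the scale $\eps$ small. Only $\eps$ will depend on $U$. We write $o(1)$ for a quantity that can be made as small as we like by choices in this order. Constants $C$ depend only on $\ell$, $N$ and $C_0$, and constants $C_m$ may also depend on $m$.

\medskip
\emph{Step 1: the functionals.} Let $D$ be a square centered at $0$ that contains $[-2\Lambda^2,2\Lambda^2]^2$. For $f\in H^1(D)$ put $\|f\|_{(k)}^2=\int_DG_k(\nabla^\perp f,\nabla^\perp f)$, so that
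$$ \|f\|_{(1)}^2=\int_D\big(\Lambda^{-2}f_x^2+\Lambda^2f_y^2\big),\qquad \|f\|_{(2)}^2=\int_D\big(\Lambda^2f_x^2+\Lambda^{-2}f_y^2\big). $$
By density it suffices to prove the estimates of Steps 1 and 2 for smooth functions. For $F\in H_0^1(0,L)$ and $y_0\in[0,L]$ we have the trace inequality
\begin{equation}\label{trace}
\Big|\int_0^LF(x)f_x(x,y_0)\,dx\Big|\le\|F\|_{H^1}\|f\|_{(1)}.
\end{equation}
Indeed, let $\kappa(y)=1-(y-y_0)/\Lambda^2$. The integral on the left equals
$$ \int_{y_0}^{y_0+\Lambda^2}\!\!\int_0^L\big(\Lambda^{-2}Ff_x+\kappa F'f_y\big)\,dx\,dy, $$
and Cauchy--Schwarz gives \eqref{trace}.

Fix a nonzero $\chi\in C_c^\infty(0,1)$. For $1\le j\le N$ let $\phi_j(x)=\chi(x/L)\cos jx$, and define
$$ e_j(f)=L^{-1/2}\int_0^L\phi_j''(x)\,\bar f'(x)\,dx,\qquad \bar f(x)=\frac1L\int_0^Lf(x,y)\,dy. $$
By \eqref{trace}, the vector $e=(e_1,\dots,e_N)$ satisfies $|e(f)|\le C\|f\|_{(1)}$.

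For a lower bound, take $\chi_1\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. The functions $L^{-1/2}\phi_k'(x)\chi_1(y/\Lambda^2)$ have $\|\cdot\|_{(1)}\le C$. The value of $e_j$ on the $k$th of them is $L^{-1}\int\phi_j''\phi_k''$, which tends to $\frac12\delta_{jk}\,j^4\int\chi^2$ as $L\to\infty$.

Let $\dot H$ be the space of functions on $\R^2$ with gradient in $L^2$, modulo constants, with the norm $\|\cdot\|_{(1)}$ taken over the whole plane. We have shown that for large $L$, the Gram matrix $\Gamma$ of the functionals $e_j$ on $\dot H$ satisfies $C^{-1}\le\Gamma\le C$. Replace the vector $(\phi_j)$ by $\Gamma^{-1/2}(\phi_j)$. The $e_j$ are now orthonormal in the dual of $\dot H$. The $\phi_j$ are still supported in $(0,L)$, and each of their derivatives is bounded independently of $m$ and $L$.

If $D$ is large enough, then
\begin{equation}\label{upper}
|e(f)|\le(1+L^{-1})\|f\|_{(1)}\qquad\text{for all }f\in H^1(D).
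\end{equation}
Otherwise a weak limit, as $D$ exhausts the plane, would contradict orthonormality. Also $C_c^\infty(\R^2)$ is dense in $\dot H$. So after enlarging $D$ we can find $f_1,\dots,f_N\in C_c^\infty(D)$ with
\begin{equation}\label{lower}
e_j(f_k)=\delta_{jk},\qquad \Big\|\sum\xi_kf_k\Big\|_{(1)}\le(1+L^{-1})|\xi|\quad\text{for }\xi\in\R^N.
\end{equation}
Define $\tilde e$ and $\tilde f_k$ by interchanging $x$ and $y$. They satisfy \eqref{upper} and \eqref{lower} with $\|\cdot\|_{(2)}$. Cauchy--Schwarz on the square $S=[0,L]^2$ gives
\begin{equation}\label{wrongstage}
|e(f)|\le CL^{-1}\|f\|_{(2)},\qquad |\tilde e(f)|\le CL^{-1}\|f\|_{(1)}.
\end{equation}

\medskip
\emph{Step 2: the vortex.} Let
$$ w(x,y)=-\frac1L\sum_{j,k}c_{jk}\,\phi_j''(x)\phi_k''(y),\qquad B(f,h)=\int w\,(f_xh_y-f_yh_x)\,dx\,dy. $$
The function $w$ is supported in $S$ and has integral zero. It is $O(1/L)$, and so is each of its derivatives. In particular
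\begin{equation}\label{samestage}
|B(f,h)|\le CL^{-1}\|f\|_{(k)}\|h\|_{(k)},\qquad k=1,2.
\end{equation}
We claim that
\begin{equation}\label{crossstage}
\big|B(f,h)+\langle e(f),c\,\tilde e(h)\rangle\big|\le Cm^{-1/2}\|f\|_{(1)}\|h\|_{(2)}.
\end{equation}

Assume $\|f\|_{(1)}=\|h\|_{(2)}=1$. Let $\hat h(y)$ be the average of $h$ over $0\le x\le L$, and put $r=f-\bar f$ and $r'=h-\hat h$. Then
$$ B(f,h)=B(\bar f,\hat h)+B(r,h)+B(\bar f,r'), $$
and the first term is exactly $-\langle e(f),c\,\tilde e(h)\rangle$. By the Poincar\'e inequality in one variable, $r$, $r_y$, $r'$ and $r'_x$ all have norm at most $L/\Lambda$ in $L^2(S)$. Integration by parts gives
$$ B(r,h)=\int rw_yh_x-\int rw_xh_y,\qquad B(\bar f,r')=-\int r'w_y\bar f'. $$
Since $\|h_x\|_{L^2}\le\Lambda^{-1}$, the first integral is $O(\Lambda^{-2})$. For the second, fix $x$ and apply \eqref{trace}, with $x$ and $y$ interchanged, to $F=rw_x$. Integrating in $x$, we bound it by
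$$ CL^{-1}\int_0^L\|r(x,\cdot)\|_{H^1(0,L)}\,dx\le CL^{-1}\cdot L^{1/2}\cdot L/\Lambda=Cm^{-1/2}. $$
For the third, fix $y$, apply \eqref{trace} to $F=r'w_y$, and average over $y_0$. Integrating in $y$ gives the same bound. This proves \eqref{crossstage}.

\medskip
\emph{Step 3: the vortex hardly changes the metric.} Let $\zeta$ and $v$ solve \eqref{model} with this $w$, and assume $\tau\le\Lambda^{-4}$. For constant vectors $X,X'$, the Calder\'on--Zygmund inequality in the variable $A(t)z$ gives
\begin{equation}\label{CZ}
\|\partial_X\partial_{X'}\Delta_{G(t)}^{-1}\|_{L^4\to L^4}\le C\,|A(t)X|\,|A(t)X'|.
\end{equation}
For unit vectors the right side is always at most $C\Lambda^2$.

Write $v=v_0+v_1$ with $v_0=\nabla^\perp\Delta_G^{-1}w$. We have $w=\partial_y^2w_1=\partial_x^2w_2$, where $w_1$ and $w_2$ are supported in $S$ and are $O(1/L)$ together with their derivatives. Their $W^{3,4}$ norms are therefore $O(L^{-1/2})$. For $t\notin E$ one of the two coordinate vectors has $|A(t)X|^2\le2\Lambda^{-2}$. So \eqref{CZ} gives
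\begin{equation}\label{v0}
\int_0^1\|v_0\|_{W^{2,4}}\,dt\le C(\Lambda^{-2}+\tau\Lambda^2)L^{-1/2}\le CL^{-3/2}.
\end{equation}

Next, $v_1=\nabla^\perp\Delta_G^{-1}q$ with $q=w\circ\zeta^{-1}-w$, and
$$ q=-\diver\int_0^t(w\circ\zeta^{-1})\,v\,dt',\qquad \partial_tq+v\cdot\nabla q=-v\cdot\nabla w. $$
The first formula controls $v_1$, and the second controls $q$ and hence $\nabla v_1$. Since $\Lambda^2/L=m$, we get from \eqref{CZ} that
$$ \|v_1(t)\|_{W^{1,4}}\le Cm\int_0^t\|v\|_{L^4}\,dt'. $$
By \eqref{v0} and Gronwall's inequality, $\int_0^1\|v\|_{W^{1,4}}\,dt\le C_mL^{-3/2}$.

Put $H(t)=\int_0^t\|\nabla v\|_\infty\,dt'$. Differentiating the transport equation for $q$ gives
$$ \|\nabla^2v_1(t)\|_{L^4}\le C\Lambda^2\|\nabla q(t)\|_{L^4}\le Cm\,e^{H(t)}\int_0^t\|v\|_{W^{1,4}}\,dt'. $$
Since $W^{1,4}\subset L^\infty$, we obtain $H(t)\le C_mL^{-3/2}e^{H(t)}$. The function $H$ is continuous and $H(0)=0$, so for large $L$ this forces $H(1)\le C_mL^{-3/2}$. Hence
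$$ |G^{1/2}(D\zeta-\Id)G^{-1/2}|\le4\Lambda^2|D\zeta-\Id|\le C_mL^{-1/2}=o(1). $$

Define $U_0^c$ by inserting $w$ at scale $\eps$. By \eqref{inserted}, $\|U_0^c-U_0\|_\Y=o(1)$. By Lemma~\ref{gluinglemma}(b), the first term of \eqref{indexform} changes by $o(1)\|Z\|^2$, uniformly in $c$.

\medskip
\emph{Step 4: the loop.} Let $Z\in\Hil_T$. On the square $\eps D$ write $Z(t)=\nabla^\perp[f(t)(\cdot/\eps)]$ with $f(t)\in H^1(D)$. Dirichlet integrals and the form $B$ are invariant under this rescaling. So \eqref{indexform} and Step 3 give
\begin{equation}\label{difference}
I_T^c(Z)-I_T(Z)=\iint_{0<t'<t<T}B\big(f(t'),f(t)\big)\,dt'\,dt+o(1)\|Z\|^2.
\end{equation}
On $\eps D$ the metric $g_t$ converges uniformly to $G(t)$ as $\eps\to0$. Hence $\|f(t)\|_{(k)}\le(1+o(1))\|Z(t)\|_t$ for $t\in J_k\setminus E$. For all $t$ and $k$ we have $\|f(t)\|_{(k)}\le C\Lambda^2\|Z(t)\|_t$. Times in $E$ therefore contribute relative errors $O(\Lambda^4\tau^{1/2})=o(1)$ to all the integrals below.

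Let $\ba_k$ and $\bb_k$ be the integrals of $e(f(t))$ and $\tilde e(f(t))$ over $J_k\cap[0,T]$. They are all $O(\|Z\|)$. By \eqref{wrongstage}, the vectors $\ba_2,\ba_4,\bb_1,\bb_3$ are $o(1)\|Z\|$. Since $\int Z\,dt=0$, we have $\sum\ba_k=\sum\bb_k=0$, and so
\begin{equation}\label{closing}
\ba_3=-\ba_1+o(1)\|Z\|,\qquad \bb_4=-\bb_2+o(1)\|Z\|.
\end{equation}
Split the integral in \eqref{difference} according to the intervals $J_k$ that contain $t'$ and $t$. Pairs of the same parity are negligible by \eqref{samestage}. For the others we use \eqref{crossstage} and the antisymmetry of $B$. They contribute, up to $o(1)\|Z\|^2$,
$$ -\langle\ba_1,c\bb_2\rangle-\langle\ba_1,c\bb_4\rangle+\langle\ba_3,c\bb_2\rangle-\langle\ba_3,c\bb_4\rangle. $$
Using \eqref{closing}, we conclude that
\begin{equation}\label{area}
I_T^c(Z)-I_T(Z)=-2\langle\ba_1,c\bb_2\rangle+o(1)\|Z\|^2.
\end{equation}

Define $\Pi_0Z=(\sqrt{\lambda_1}\,\ba_1,\sqrt{\lambda_2}\,\bb_2)$. By \eqref{upper} and Cauchy--Schwarz in time,
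$$ \frac{|\ba_1|^2+|\bb_2|^2+|\ba_3|^2}{\ell}+\frac{|\bb_4|^2}{T-3\ell}\le(1+o(1))\|Z\|^2. $$
Together with \eqref{closing} and \eqref{sdef}, this says that $\|\Pi_0\|\le1+o(1)$.

Conversely, given $\ba,\bb\in\R^N$, let $f(t)$ take the four values
\begin{equation}\label{rectangle}
\frac1\ell\sum\ba^jf_j,\qquad \frac1\ell\sum\bb^j\tilde f_j,\qquad -\frac1\ell\sum\ba^jf_j,\qquad -\frac1{T-3\ell}\sum\bb^j\tilde f_j
\end{equation}
on $J_1$, $J_2$, $J_3$ and $J_4\cap[0,T]$, and extend the corresponding field $Z$ by zero outside $\eps D$. Then $V=\int Z$ runs around a rectangle, so $Z\in\Hil_T$. By \eqref{lower} we have $\ba_1=\ba$, $\bb_2=\bb$ and $\|Z\|\le(1+o(1))|\Pi_0Z|$. So all $2N$ singular values of $\Pi_0$ are $1+o(1)$. The map $\Pi=(\Pi_0\Pi_0^*)^{-1/2}\Pi_0$ then satisfies $\Pi\Pi^*=\Id$ and $\|\Pi-\Pi_0\|=o(1)$, and \eqref{area} becomes (a).

For (b), take the field \eqref{rectangle} with $\Pi_0Z=\xi$. The Jacobian of two compactly supported functions has integral zero. So in the second term of \eqref{indexform} we may replace $\omega_0$ by $\omega_0-\omega_0(p)$, which is $O(\eps)$ on $\eps D$. Hence $I_T(Z)=\|Z\|^2+o(1)\le1+o(1)$.
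\end{proof}

\section{Proofs of Theorem \ref{mainthm} and Corollary \ref{maincor}}\label{proofsection}

\begin{proof}[Proof of Theorem \ref{mainthm}]
After rescaling time and $\delta$, we may assume $t_n=1$. Let $\ell=t_1/4$ and $N=\sum N_j$. Put $s_j=s(t_j)$, so that $s_1>\dots>s_n>0$. Let $2\gamma$ be the smallest of the numbers $s_n$ and $s_j-s_{j+1}$.

Let $\mathcal B$ be the compact convex set of tuples $X=(X_1,\dots,X_n)$, where $X_j$ is a symmetric $N_j\times N_j$ matrix with $|X_j|\le\gamma$. For $X\in\mathcal B$ consider the block diagonal matrix
$$ c(X)=\diag\big(s_1\Id+X_1,\dots,s_n\Id+X_n\big). $$
It is positive definite, and its norm is at most $C_0=2s_1$.

Let $\rho<\delta/2$ be small, depending on the $s_j$, and take $\Lambda$ and $\tau$ from Proposition~\ref{matrixprop}. Apply Corollary~\ref{alternatingcor} to any smooth field that is not Killing, with $\lambda$ and the tolerance small. This gives a $(\Lambda,\tau)$-alternating solution $U$ with $\|U_0\|_\Y\le\rho/(4\Lambda^2)$. The data $U_0^c$ then satisfy $\|U_0^c\|_\Y<\delta$.

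Fix $j$, and let $\Pi$ be the map for $T=t_j$. By \eqref{crudebound} and Proposition~\ref{matrixprop}(a), the self-adjoint operator on $\Hil_{t_j}$ that represents $I_{t_j}^c$ is within $2\rho$ of
$$ \mathcal A_j=\Id-\frac1{s_j}\,\Pi^*\begin{pmatrix}0&c\\c&0\end{pmatrix}\Pi . $$
The true operator depends continuously on $X$ in norm, because the flow depends continuously on $X$ in $C^1$.

The operator $\mathcal A_j$ acts as the identity on $\ker\Pi$, as $\Id+c/s_j$ on the vectors $\Pi^*(\xi,-\xi)$, and as $\Id-c/s_j$ on the vectors $\Pi^*(\xi,\xi)$. Let $\mathcal K_j\cong\R^{N_j}$ be the space of vectors $\Pi^*(\xi,\xi)$ with $\xi$ in the $j$th block. It does not depend on $X$, and on it $\mathcal A_j=-X_j/s_j$. On $\mathcal K_j^\perp$ the spectrum of $\mathcal A_j$ stays at distance at least $\gamma/s_1$ from zero. The negative eigenvalues there come from the blocks $i<j$, so there are exactly $N_1+\dots+N_{j-1}$ of them.

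For small $\rho$, the restriction of $I_{t_j}^c$ to $\mathcal K_j^\perp$ is therefore uniformly nondegenerate, with index $N_1+\dots+N_{j-1}$. Completing the square in that variable leaves a quadratic form on $\mathcal K_j$, the Schur complement. Its matrix is
$$ \frac1{s_j}\big(-X_j+r_j(X)\big), $$
where $r_j(X)$ is symmetric and continuous in $X$, and $|r_j(X)|\le C\rho$ with $C$ depending only on $s_1,\dots,s_n$. Choose $\rho$ so that $C\rho\le\gamma$. Then $(r_1,\dots,r_n)$ maps $\mathcal B$ into itself, and by Brouwer's theorem it has a fixed point $X$.

For $c=c(X)$ all $n$ Schur complements vanish. Hence
$$ \nul I_{t_j}^c=N_j,\qquad \ind I_{t_j}^c=N_1+\dots+N_{j-1}\qquad(1\le j\le n). $$
By Lemma~\ref{morselemma}, $t_j$ is a conjugate time of order $N_j$. If there were another conjugate time in $(t_{j-1},t_j)$, with $t_0=0$, the same lemma would give $\ind I_{t_j}^c\ge N_1+\dots+N_{j-1}+1$. So there is none.
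\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
The first two statements are the case $n=1$ of Theorem~\ref{mainthm}. For the third, take $t_1=1$. The set in question is then an $H^s$ neighborhood of a conjugate vector. Misio{\l}ek~\cite{mis15} proved that the exponential map of a closed surface is not injective on any such neighborhood.
\end{proof}

\section{Proof of Theorem \ref{yudovichthm}}\label{yudovichsection}

\begin{proof}[Proof of Theorem \ref{yudovichthm}]
Fix rational numbers $0\le T_1<T_2$ and a positive integer $k$. Let $\mathcal U$ be the set of $U_0\in\Y$ for which the action on $[T_1,T_2]$ is lowered by some path $\Phi$ that equals the identity near $T_1$ and $T_2$ and is within $1/k$ of it in $C^k$. By Baire's theorem, it suffices to show that the interior of $\mathcal U$ is dense. An arbitrary interval contains a rational one, and $\Phi$ can be extended by the identity.

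Since $\eta_t$ preserves area, the action of $\Phi_t\circ\eta_t$ minus that of $\eta_t$ is
$$ \frac12\int_{T_1}^{T_2}\!\!\int_M\Big(\big|\partial_t\Phi_t+D\Phi_t\,U(t)\big|^2-|U(t)|^2\Big)\,d\mu\,dt. $$
For fixed $\Phi$ this is continuous in $U\in L^2([T_1,T_2]\times M)$. By \eqref{relativeenergy}, every smooth element of $\mathcal U$ is therefore an interior point. Smooth fields are dense in $\Y$, and the Killing fields form a finite-dimensional space. So it is enough to approximate a smooth $U_0$ that is not Killing by smooth elements of $\mathcal U$.

Let $U$ be the solution with data $U_0$. Killing fields tangent to $\partial M$ are steady solutions, so $U(T_1)$ is not Killing. Apply Corollary~\ref{alternatingcor} to $U(T_1)$ with $\ell=\frac14$, and fix $\lambda<\min(\lambda_0,T_2-T_1)$.

Let $0<\rho<\frac1{20}$. Take $\Lambda$ and $\tau$ from Proposition~\ref{matrixprop} with $N=1$ and $C_0=2s(1)$, and take a $(\Lambda,\tau)$-alternating solution whose data are within $\rho$ of $\lambda U(T_1)$. Perturb it with $c=2s(1)$. Let $Z\in\Hil_1$ be given by part (b) of the proposition, with $\xi=(1,1)/\sqrt2$. By part (a),
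$$ I_1^c(Z)\le1+\rho-4\Big(\frac1{\sqrt2}-\rho\Big)^2+4\rho<0. $$
By density we may assume that $Z$ is smooth and vanishes for $t$ near $0$ and $1$. Let $Y(t)$ be the corresponding variation field along the perturbed flow, and let $\Phi_t^u$ be the flow of $Y(t)$ for time $u$. As a function of $u$, the action of the varied path has a critical point at $u=0$, with second derivative $I_1^c(Z)<0$. So $\Phi^u$ lowers the action for all small $u\ne0$.

Now undo the rescaling of time. We obtain a smooth solution $\widetilde U$ with $\|\widetilde U(T_1)-U(T_1)\|_\Y\le2\rho/\lambda$, whose action on $[T_1,T_1+\lambda]$ is lowered by arbitrarily small smooth paths $\Phi$. Extend $\widetilde U$ back to time $0$. Then $\widetilde U(0)\in\mathcal U$.

It remains to check that $\widetilde U(0)\to U_0$ in $\Y$ as $\rho\to0$, with $\lambda$ fixed. By \eqref{relativeenergy}, $\widetilde U-U\to0$ in $L^2$, uniformly on $[0,T_1]$. The vorticities are uniformly bounded, so \eqref{supestimate} shows that $\widetilde U-U\to0$ uniformly. Since $U$ is Lipschitz, the flow maps converge uniformly. Therefore
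$$ \tilde\omega(0)=\tilde\omega(T_1)\circ\tilde\eta_{T_1}\longrightarrow\omega(T_1)\circ\eta_{T_1}=\omega_0 $$
uniformly on $M$, which completes the proof.
\end{proof}

\end{document}
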